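\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\op}{\operatorname}
\newcommand{\G}{\mathrm{G}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\M}{\mathrm{M}^{\delta}_{\mathrm{G}}}
\newcommand{\J}{J^{\alpha}_{\mathrm{Q}}(X)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Rational curves and moduli of principal bundles]{Rational curves and the
fundamental group of moduli of principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\G$ be a connected reductive complex group with center of dimension $d$, and let
$X$ be a smooth complex projective curve of genus $g\geq 2$. By a theorem of Biswas,
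Mukhopadhyay and Paul, every component of the moduli space of semistable principal
$\G$--bundles on $X$ has fundamental group ${\mathbb Z}^{2gd}$. We give a short proof
which treats all groups and all topological types at once. By factoring transition
functions into root elements, we join any two bundles with the same topological type
and determinant by a family over the affine line. The determinant map is therefore a
fiber bundle whose fibers are normal and rationally connected, and hence simply
connected.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected smooth projective curve over $\mathbb C$ of genus $g\geq 2$, and
let $\G$ be a connected reductive complex affine algebraic group. Fix
$\delta\in\pi_1(\G)$, and write $\M$ for Ramanathan's moduli space of semistable
principal $\G$--bundles on $X$ whose topological type is $\delta$. All bundles below
are algebraic; on $X$ this is the same as holomorphic. Fundamental groups refer to the
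Euclidean topology.

Consider the abelianization
$$
q\,:\,\G\,\longrightarrow\,\Q\,:=\,\G/[\G,\,\G]\,\cong\,({\mathbb G}_m)^d\, ;
$$
the integer $d$ is also the dimension of the center of $\G$. The \emph{determinant} of
a $\G$--bundle $E$ is the associated $\Q$--bundle $q_*E$. Put $\alpha=q_*(\delta)$.
The $\Q$--bundles of type $\alpha$ form a variety $\J\cong\op{Pic}^0(X)^d$, and taking
determinants defines a morphism
$$
\widetilde q\,:\,\M\,\longrightarrow\,\J\, .
$$
The purpose of this note is to give a short proof of the main theorem of Biswas,
Mukhopadhyay and Paul \cite[Theorem 1.1]{BMP}, which reads as follows (see Corollary
\ref{cor:main}).

\begin{theorem}\label{thm:main}
For every $\G$ and every $\delta\in\pi_1(\G)$, the morphism $\widetilde q$ induces an
isomorphism
$$
\pi_1(\M)\,\stackrel{\sim}{\longrightarrow}\,\pi_1(\J)\,\cong\,{\mathbb Z}^{2gd}\, .
$$
In particular, $\M$ is simply connected when $\G$ is semisimple.
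\end{theorem}

The case of trivial $\delta$ is due to Biswas, Lawton and Ramras \cite{BLR}. The proof
in \cite{BMP} starts by computing the fundamental group of the moduli stack, using
uniformization and the homotopy theory of topological stacks. (That computation is a
separate theorem, which is neither used nor reproved here.) Codimension estimates for
the regularly stable locus then lead to twisted moduli spaces for simply connected
simple groups, one case in genus two being handled separately. A fixed point argument
and Armstrong's theorem on orbit spaces give all simple groups, and two further
reductions give semisimple and reductive groups.

We replace these steps by one elementary construction (see Section \ref{sec:join}).

\begin{proposition}\label{prop:line}
Let $E$ and $E'$ be principal $\G$--bundles on $X$ with the same topological type and
isomorphic determinants. Then there is a principal $\G$--bundle $\mathcal E$ on
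$X\times{\mathbb A}^1$ whose restrictions ${\mathcal E}_s$ to the curves
$X\times\{s\}$ satisfy
$$
{\mathcal E}_0\,\cong\, E\, ,\qquad {\mathcal E}_1\,\cong\, E'\, ,\qquad
q_*{\mathcal E}_s\,\cong\, q_*E\ \text{ for all } s\, .
$$
\end{proposition}

Thus any two points in a fiber of $\widetilde q$ lie on a rational curve in that fiber.
The fibers may be singular, but they are normal, and a normal projective variety with
this property is simply connected. Since $\widetilde q$ is a fiber bundle, Theorem
\ref{thm:main} follows. The torsion in $\pi_1(\G)$, which is what calls for fixed points
in \cite{BMP}, disappears here because $\op{Pic}^0(X)$ is a divisible group (Lemma
\ref{lem:torus}).

Apart from textbook material and resolution of singularities, we use three published
results: Ramanathan's construction of $\M$, Steinberg's theorem that a $\G$--bundle on
$X$ has a rational section, and the simple connectivity of rationally connected
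projective manifolds. The first two also underlie \cite{BMP}. The short proof of the
third is recalled in Section \ref{sec:rc}.

Several of the ideas come from earlier work. For vector bundles, Hogadi and Yadav
\cite{HY} proved a version of Proposition \ref{prop:line} with a chain of affine lines,
and Chakraborty and Holme Choudhury \cite{CC} obtained a single line. Dubey and Pawar
\cite{DP} constructed chains for symplectic bundles. Our construction uses Weil's adelic
description of bundles and the familiar contraction of a product of elementary matrices
to the identity. It is close in spirit to the proofs that bundles with semisimple
structure group are trivial on affine curves \cite{Har}, \cite{DS}. Unirationality of
the moduli spaces for semisimple groups is deduced from uniformization in
\cite[Corollary 6.3]{KNR} and \cite[Section 4.2.2]{BMP}. In \cite{BMP} it serves to
produce fixed points, although together with Lemma \ref{lem:normal} it would already
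settle the semisimple case. For the fibers of the determinant of vector bundles, see
also \cite[Corollary 4.3]{Pa}. Proposition \ref{prop:line} needs no uniformization, and
for every reductive group it gives both the rational curves and the connectedness of
the fibers.

\section{Families of bundles over the affine line}

Let $K={\mathbb C}(X)$ be the function field of $X$, and let ${\mathcal O}_x\subset K$
be the local ring at a closed point $x$.

\subsection{Gluing data}\label{sec:glue}

We recall Weil's description of bundles. For a connected reductive group $H$, let
${\mathcal A}_H$ be the group of families $a=(a_x)_{x\in X}$ in $H(K)$ such that $a_x=1$
for all $x$ outside some finite set $S$. Given such a family, put $V_0=X\setminus S$
and $a_0=1$. For $x\in S$, choose a Zariski open set $V_x$ with $V_x\cap S=\{x\}$ such
that the rational map $a_x:X\dashrightarrow H$ is regular on $V_x\setminus\{x\}$. The
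transition functions
\begin{equation}\label{eq:cocycle}
a_i^{-1}a_j\,:\,V_i\cap V_j\,\longrightarrow\, H\, ,\qquad i,\,j\,\in\, S\cup\{0\}\, ,
\end{equation}
define a principal $H$--bundle $E_H(a)$. Its trivialization over $V_0$ is a rational
section $\sigma$ such that
\begin{equation}\label{eq:char}
\sigma\cdot a_x\ \text{ is regular at } x\, ,\ \text{ for every } x\in X\, .
\end{equation}
The existence of such a section characterizes $E_H(a)$ up to isomorphism. Indeed, if
two bundles have one, the generic isomorphism matching these sections takes a local
section at $x$ to a local section at $x$, so it extends across every $x$. The
construction commutes with extension of structure group. When $H$ is a torus, it takes
products in ${\mathcal A}_H$ to tensor products of bundles.

\begin{lemma}\label{lem:weil}
Every principal $H$--bundle on $X$ is isomorphic to some $E_H(a)$. Moreover,
$E_H(a)\cong E_H(b)$ if and only if there is $h\in H(K)$ such that
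$b_x\in h\,a_x\,H({\mathcal O}_x)$ for all $x\in X$.
\end{lemma}

\begin{proof}
By Tsen's theorem and \cite[Theorem 1.9]{St}, we have $H^1(K,\,H)=1$; that is, every
$H$--bundle $E$ has a rational section $\sigma$. For a Borel subgroup $B\subset H$, the
induced rational section of $E/B$ extends to $X$, because $H/B$ is projective. So $E$
reduces to $B$. As $B$ is a successive extension of copies of ${\mathbb G}_a$ and
${\mathbb G}_m$, it follows that $E$ is Zariski locally trivial. At each of the finitely
many points $x$ where $\sigma$ is not regular, take a local section and write it as
$\sigma\cdot a_x$. Put $a_x=1$ elsewhere. Then \eqref{eq:char} holds, so $E\cong E_H(a)$.

The rational sections of $E_H(a)$ are the $\sigma\cdot h^{-1}$ with $h\in H(K)$, and
$\sigma\cdot h^{-1}b_x$ is regular at $x$ exactly when
$h^{-1}b_x\in a_xH({\mathcal O}_x)$. Hence the second assertion also follows from the
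characterization \eqref{eq:char}.
\end{proof}

\subsection{Roots and coroots}

Fix a maximal torus $\T\subset\G$. For a root $\beta$, let
$u_\beta:{\mathbb G}_a\longrightarrow\G$ parametrize its root subgroup, and let
$\beta^\vee:{\mathbb G}_m\longrightarrow\T$ be its coroot. Let $N\subset\G(K)$ be the
subgroup generated by all the $u_\beta(K)$. It is normalized by $\T(K)$, and
\begin{equation}\label{eq:bruhat}
\beta^\vee(K^*)\,\subset\, N\, ,\qquad \G(K)\,=\,N\cdot\T(K)\, .
\end{equation}
To see this, note that $\op{SL}_2(K)$ is generated by elementary matrices, so its image
under the homomorphism $\op{SL}_2\longrightarrow\G$ attached to $\beta$ lies in $N$. This
image contains $\beta^\vee(K^*)$ and a representative of the reflection in $\beta$. The
second assertion now follows from the Bruhat decomposition of $\G(K)$
\cite[Theorem 21.15]{Bo}.

Let ${\mathcal N}\subset{\mathcal A}_{\G}$ be the subgroup of families with all their
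entries in $N$.

\begin{lemma}\label{lem:deform}
For $a\in{\mathcal A}_{\G}$ and $m\in\mathcal N$, there is a principal $\G$--bundle
$\mathcal E$ on $X\times{\mathbb A}^1$ with ${\mathcal E}_0\cong E_{\G}(a)$ and
${\mathcal E}_1\cong E_{\G}(ma)$, such that all the ${\mathcal E}_s$ have the same
topological type and isomorphic determinants.
\end{lemma}

\begin{proof}
Let $S$ be a finite set outside which $a_x=m_x=1$. For $x\in S$, write
$m_x=u_{\beta_1}(f_1)\cdots u_{\beta_k}(f_k)$ with $f_i\in K$, and set
$$
m_x(s)\,=\,u_{\beta_1}(sf_1)\cdots u_{\beta_k}(sf_k)\, ,\qquad s\in{\mathbb A}^1\, .
$$
Choose $V_x$ as in Section \ref{sec:glue}, so small that $a_x$ and all the $f_i$ are
regular on $V_x\setminus\{x\}$. Then $m_x(s)a_x$ is a morphism
$(V_x\setminus\{x\})\times{\mathbb A}^1\longrightarrow\G$. Substituting it for $a_x$ in
\eqref{eq:cocycle} defines a bundle $\mathcal E$ on $X\times{\mathbb A}^1$, which has
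the required restrictions at $s=0$ and $s=1$. The topological type is constant because
${\mathbb A}^1$ is connected. The determinant is constant because $q(m_x(s))=1$.
\end{proof}

\begin{lemma}\label{lem:torus}
Let $t,\,t'\in{\mathcal A}_{\T}$ be such that $E_{\G}(t)$ and $E_{\G}(t')$ have the same
topological type and isomorphic determinants. Then $E_{\T}(t')\cong E_{\T}(ct)$ for some
$c\in{\mathcal A}_{\T}\cap\mathcal N$.
\end{lemma}

\begin{proof}
Let $\Lambda=\op{Hom}({\mathbb G}_m,\,\T)=\pi_1(\T)$, and let $\Lambda_0\subset\Lambda$
be the subgroup generated by the coroots, so that $\pi_1(\G)=\Lambda/\Lambda_0$. The
group of isomorphism classes of $\T$--bundles is the middle term of the exact sequence
$$
\Lambda_0\otimes\op{Pic}(X)\,\longrightarrow\,\Lambda\otimes\op{Pic}(X)
\,\longrightarrow\,\pi_1(\G)\otimes\op{Pic}(X)\,\longrightarrow\,0\, .
$$
The homomorphism $\pi_1(\G)\longrightarrow\pi_1(\Q)$ is surjective with finite kernel,
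since $[\G,\,\G]$ is connected and semisimple. The tensor product of this kernel with
the divisible group $\op{Pic}^0(X)$ is zero. Therefore a splitting
$\op{Pic}(X)\cong{\mathbb Z}\oplus\op{Pic}^0(X)$ of the degree gives
$$
\pi_1(\G)\otimes\op{Pic}(X)\,\cong\,
\pi_1(\G)\,\oplus\,\big(\pi_1(\Q)\otimes\op{Pic}^0(X)\big)\, .
$$
The first component of the image of a $\T$--bundle is the topological type of the
associated $\G$--bundle. The second depends only on the associated $\Q$--bundle. So
$E_{\T}(t)$ and $E_{\T}(t')$ have the same image, and
$$
[E_{\T}(t')]-[E_{\T}(t)]\,=\,\sum_i\beta_i^\vee\otimes[L_i]
$$
for some roots $\beta_i$ and line bundles $L_i$. Write $L_i\cong E_{{\mathbb G}_m}(f_i)$
with $f_i\in{\mathcal A}_{{\mathbb G}_m}$, and take $c=\prod_i\beta_i^\vee(f_i)$. It
lies in $\mathcal N$ by \eqref{eq:bruhat}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:line}}\label{sec:join}

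By Lemma \ref{lem:weil} and \eqref{eq:bruhat}, we can write
$$
E\,\cong\, E_{\G}(nt)\, ,\qquad E'\,\cong\, E_{\G}(n't')\, ,\qquad
n,\,n'\in{\mathcal N}\, ,\quad t,\,t'\in{\mathcal A}_{\T}\, .
$$
By Lemma \ref{lem:deform}, deleting $n$ and $n'$ changes neither the topological types
nor the determinants. So Lemma \ref{lem:torus} applies to $t$ and $t'$. Together with
Lemma \ref{lem:weil} for $\T$, it gives $c\in{\mathcal A}_{\T}\cap\mathcal N$ and
$h\in\T(K)$ such that $t'_x\in h\,c_xt_x\,\T({\mathcal O}_x)$ for all $x$. Set
$$
m_x\,=\,(h^{-1}n'_xh)\,c_x\,n_x^{-1}\, .
$$
Then $m\in\mathcal N$, because $h$ normalizes $N$, and
$$
n'_xt'_x\,\in\, n'_x\,h\,c_xt_x\,\G({\mathcal O}_x)\,=\,h\,m_xn_xt_x\,\G({\mathcal O}_x)
$$
for all $x$. Hence $E'\cong E_{\G}(mnt)$ by Lemma \ref{lem:weil}. Now apply Lemma
\ref{lem:deform} to $a=nt$ and $m$. \qed

\section{Fundamental group of a rationally connected variety}\label{sec:rc}

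Both statements in this section are known. An irreducible complex projective variety
$Y$ is \emph{rationally connected} if it has a nonempty Zariski open subset $Y^0$, any
two points of which lie in the image of a morphism ${\mathbb P}^1\longrightarrow Y$. The
following theorem is due to Campana \cite{Ca} and Koll\'ar--Miyaoka--Mori \cite{KMM}; see
\cite[Corollary 4.18]{De}.

\begin{theorem}\label{thm:rc}
A smooth rationally connected complex projective variety is simply connected.
\end{theorem}

\begin{proof}
We recall the standard argument, which goes back to Serre \cite{Se}. Let $Y$ be the
variety, and fix $y\in Y^0$. The morphisms ${\mathbb P}^1\longrightarrow Y$ sending $0$
to $y$ form countably many algebraic families, and their images cover $Y^0$. Since
$\mathbb C$ is uncountable, there are a smooth irreducible variety $W$ and a dominant
morphism $f:{\mathbb P}^1\times W\longrightarrow Y$ which is constant on $\{0\}\times W$.
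Consequently $f$ is trivial on fundamental groups. For any dominant morphism of smooth
varieties, the image of the fundamental group has finite index. So the universal cover
$Y'\longrightarrow Y$ has finite degree $e$, the manifold $Y'$ is projective, and $f$
lifts to it.

A holomorphic form of positive degree on $Y$ or $Y'$ pulls back to a form on
${\mathbb P}^1\times W$. The pullback comes from $W$ and restricts to zero on
$\{0\}\times W$, so it is zero. By dominance, the original form is zero. Hodge symmetry
now gives $\chi({\mathcal O}_Y)=\chi({\mathcal O}_{Y'})=1$, while the
Hirzebruch--Riemann--Roch theorem gives
$\chi({\mathcal O}_{Y'})=e\,\chi({\mathcal O}_Y)$. Thus $e=1$.
\end{proof}

The passage to normal varieties uses the same desingularization argument as the proof
of \cite[Proposition 4.1]{BMP}.

\begin{lemma}\label{lem:normal}
A normal rationally connected complex projective variety $Y$ is simply connected.
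\end{lemma}

\begin{proof}
Let $\rho:\widehat Y\longrightarrow Y$ be a projective resolution of singularities. A
morphism ${\mathbb P}^1\longrightarrow Y$ lifts to $\widehat Y$ if its image meets the
open set over which $\rho$ is an isomorphism. So $\widehat Y$ is rationally connected,
and it is simply connected by Theorem \ref{thm:rc}. Therefore $\rho$ lifts to the
universal cover $Y'$ of $Y$. As $Y$ is normal, Zariski's main theorem says that $\rho$
has connected fibers, so the lift is constant on each of them. Since $\rho$ is a closed
surjection, the lift descends to a continuous section of $Y'\longrightarrow Y$. A
connected covering with a section is trivial.
\end{proof}

\section{Fundamental group of the moduli space}

We use the following basic facts, due to Ramanathan \cite{Ra1}, \cite{Ra2} (see in
particular \cite[Theorem 5.9]{Ra2}). The coarse moduli space $\M$ is a nonempty normal
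projective variety, and each of its points is represented by a semistable bundle. In a
family of $\G$--bundles of type $\delta$, the semistable members form a Zariski open
subset of the base, and the family defines a morphism from this subset to $\M$.

\subsection{Fixed determinant}

Fix $\xi\in\J$, and let $F=\widetilde q^{\,-1}(\xi)$ be the scheme-theoretic fiber.

\begin{lemma}\label{lem:bundle}
The scheme $F$ is nonempty, normal and projective. In the Euclidean topology,
$\widetilde q$ is a locally trivial fiber bundle with fiber $F$.
\end{lemma}

\begin{proof}
Let $Z$ be the identity component of the center of $\G$, and let
$A=\pi_1(Z)\otimes\op{Pic}^0(X)$ be the abelian variety of topologically trivial
$Z$--bundles. The multiplication $Z\times\G\longrightarrow\G$ lets us twist a
$\G$--bundle $E$ by $z\in A$. This preserves the topological type. It also preserves
$E/Z$, and hence semistability. We obtain the usual algebraic action of $A$ on $\M$
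(cf.\ \cite[Section 4]{BH}), which satisfies
$\widetilde q(z\cdot E)=q_*z\otimes\widetilde q(E)$.

Since $q:Z\longrightarrow\Q$ is an isogeny, the morphism
$$
\psi\,:\,A\,\longrightarrow\,\J\, ,\qquad z\,\longmapsto\, q_*z\otimes\xi\, ,
$$
is a finite \'etale covering. The pullback of $\widetilde q$ along $\psi$ is trivialized
by the isomorphism
$$
A\times F\,\stackrel{\sim}{\longrightarrow}\, A\times_{\J}\M\, ,\qquad
(z,\,E)\,\longmapsto\,(z,\,z\cdot E)\, ,
$$
whose inverse is $(z,\,E)\longmapsto(z,\,z^{-1}\cdot E)$. This proves local triviality.
It also shows that $A\times F$ is an \'etale covering of $\M$. So $A\times F$ is nonempty
and normal, and hence so is $F$. Finally, $F$ is projective, being closed in $\M$.
\end{proof}

\begin{theorem}\label{thm:fiber}
The fiber $F$ is irreducible, rationally connected and simply connected.
\end{theorem}

\begin{proof}
Represent two given points of $F$ by semistable bundles $E$ and $E'$, and take the
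family $\mathcal E$ of Proposition \ref{prop:line}. The set $U\subset{\mathbb A}^1$ where
${\mathcal E}_s$ is semistable is Zariski open, and it contains $0$ and $1$. The morphism
$U\longrightarrow\M$ factors through $F$, because the determinant is constant. As $F$ is
projective, it extends to a morphism ${\mathbb P}^1\longrightarrow F$ passing through
the two points. In particular $F$ is connected. Being normal, it is irreducible. It is
therefore rationally connected, and Lemma \ref{lem:normal} applies.
\end{proof}

\subsection{Varying determinant}

The following completes the proof of Theorem \ref{thm:main}.

\begin{corollary}\label{cor:main}
The map $\widetilde q_*:\pi_1(\M)\longrightarrow\pi_1(\J)\cong{\mathbb Z}^{2gd}$ is an
isomorphism.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:bundle}, there is an exact sequence
$$
\pi_1(F)\,\longrightarrow\,\pi_1(\M)\,\stackrel{\widetilde q_*}{\longrightarrow}\,
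\pi_1(\J)\,\longrightarrow\,\pi_0(F)\, .
$$
Both end terms are trivial by Theorem \ref{thm:fiber}. The base
$\J\cong\op{Pic}^0(X)^d$ is a real torus of dimension $2gd$.
\end{proof}

\end{document}
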